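\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\scG}{\mathscr G}
\newcommand{\scM}{\mathscr M}
\newcommand{\scK}{\mathscr K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stable traveling waves for the 2D Zakharov system]{Stable traveling waves of the two-dimensional Zakharov system at every nonzero subsonic speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
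We study solitary waves of the Zakharov system in $\R^2$. The standing wave given by the ground state $Q$ is known to be unstable by blow-up, and Rialland recently constructed traveling waves of small speed. We show that finite energy traveling waves exist exactly at the subsonic velocities. Our main result is that, for every nonzero subsonic velocity, the ground states with a given momentum form an orbitally stable set in the energy space. For small speeds this set is a single orbit. The masses of the stable waves fill the interval $(0,\|Q\|_{L^2}^2)$, and small data scattering fails in every Sobolev space $H^k$. The proof uses the massless action, which Fukaya, Hayashi, and Inui used to study global existence for the derivative nonlinear Schr\"odinger equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

We consider the Zakharov system in two space dimensions:
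\begin{equation}\label{Z}\tag{Z}
\left\{
\begin{aligned}
&i\partial_tu+\Delta u=nu,\\
&\partial_tn+\dv v=0,\\
&\partial_tv+\nabla(n+|u|^2)=0,
\end{aligned}
\right.
\qquad (t,x)\in\R\times\R^2.
\end{equation}
It was introduced in \cite{Z72} to describe Langmuir waves in a plasma. The complex function $u$ is the envelope of the electric field, and $n$ and $v$ are the density fluctuation and the velocity of the ions. The speed of sound equals $1$. The divergence-free part of $v$ is constant in time and does not affect the other unknowns, so we may assume that it vanishes. We write $W=(n,v)$ and $U=(u,W)$, and we work in the energy space
\[
X:=H^1(\R^2;\mathbb C)\times\cH,\qquad
\cH:=\{(n,v)\in L^2(\R^2;\R\times\R^2):\curl v=0\}.
\]
A norm without subscript is the $L^2$-norm.

Bourgain and Colliander \cite{BC96} proved that \eqref{Z} is locally well-posed in $X$ (see also \cite{GTV97}). That is, each $U_0\in X$ generates a solution in $C([-T,T];X)$ which is unique in a Fourier restriction space, the time $T$ depends only on $\|U_0\|_X$, the solution depends continuously on $U_0$, and higher regularity persists. Approximation by smooth solutions gives the conservation of
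\begin{align*}
\tag{Energy} E(U)&:=\|\nabla u\|^2+\int n|u|^2\,dx+\frac12\|n\|^2+\frac12\|v\|^2,\\
\tag{Mass} M(U)&:=\|u\|^2,\\
\tag{Momentum} P(U)&:=\im\int\overline u\,\nabla u\,dx+\int nv\,dx.
\end{align*}
Let $Q$ be the positive radial $H^1$-solution of $-\Delta Q+Q=Q^3$, and set $m_0:=\|Q\|^2$. Solutions with $M<m_0$ are global (see \cite{AA84,BC96}). Glangetas and Merle \cite{GM94a} constructed blow-up solutions with mass arbitrarily close to $m_0$.

A solitary wave with frequency $\omega\in\R$ and velocity $c\in\R^2$ is a solution of the form
\begin{equation}\label{sw}
\big(e^{i\omega t}u(x-ct),\ n(x-ct),\ v(x-ct)\big).
\end{equation}
In one dimension there are explicit solitary waves for all $|c|<1$. Their orbital stability was studied by Yaping Wu \cite{Wu94}, Ohta \cite{O95}, and Angulo and Banquet \cite{AB10}, and they are known to be stable. Rialland \cite{R24} constructed multi-solitary waves from them.

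In two dimensions, Glangetas and Merle \cite{GM94b} proved that the standing wave $(e^{it}Q,-Q^2,0)$ is unstable by blow-up. Since \eqref{Z} has neither Galilean nor Lorentz invariance, the standing wave cannot be set in motion by a symmetry. Recently, Rialland \cite{R26} constructed solitary waves for small $|c|$ by a fixed point argument. To our knowledge, the stability of traveling waves has not been decided for any $c\ne0$, and no solitary wave of the Zakharov system in dimension two or higher has been proved to be stable.

In this paper we show that the instability of the ground states disappears as soon as $c\neq0$. We take our main idea from Fukaya, Hayashi, and Inui \cite{FHI17}, who studied the derivative nonlinear Schr\"odinger equation, another mass-critical problem without Galilean invariance. Building on Colin and Ohta \cite{CO06} and Yifei Wu \cite{Wu15}, they included the momentum in the action and removed the factor $e^{icx/2}$. They then obtained a priori bounds from the variational characterization of the solitary waves in the massless case $\omega=c^2/4$, choosing $c$ according to the data. The system \eqref{Z} has no massless solitary wave. Nevertheless, we will see that the massless actions determine the minimum of the energy at fixed mass and momentum.

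\subsection{Main Results}

We define the action by
\[
S_{\omega,c}(U):=E(U)+\omega M(U)-c\cdot P(U).
\]
For $U=(u,n,v)\in X$, the function \eqref{sw} solves \eqref{Z} if and only if
\begin{equation}\label{profile}
\begin{gathered}
-\Delta u+\omega u+ic\cdot\nabla u+nu=0,\\
\dv(v-cn)=0,\qquad n+|u|^2=c\cdot v,
\end{gathered}
\end{equation}
that is, $S_{\omega,c}'(U)=0$. We call a nonzero solution $U\in X$ of \eqref{profile} a \emph{profile}. A \emph{ground state} is a profile with the least action among all profiles with the same $(\omega,c)$. The set of ground states is denoted by $\scG_{\omega,c}$.

For $|c|<1$, let $T_c$ be the Fourier multiplier with symbol
\[
a_c(\xi):=\frac{|\xi|^2}{|\xi|^2-(c\cdot\xi)^2},
\]
and put $N_c(\psi):=\int|\psi|^2\,T_c(|\psi|^2)\,dx$. We set
\begin{equation}\label{defm}
m(|c|):=\inf\left\{\frac{2\|\psi\|^2\|\nabla\psi\|^2}{N_c(\psi)}:\psi\in H^1(\R^2)\setminus\{0\}\right\}.
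\end{equation}
By rotation, the infimum depends only on $|c|$. The sharp Gagliardo--Nirenberg inequality \cite{W83} says that $m(0)=m_0$.

We first determine the parameters for which solitary waves exist.

\begin{theorem}\label{thm1}
A profile exists if and only if
\begin{equation}\label{range}
|c|<1\quad\text{and}\quad\omega>|c|^2/4.
\end{equation}
In this case $\scG_{\omega,c}$ is not empty, and it consists of the profiles with mass $m(|c|)$. The function $m$ is a decreasing homeomorphism from $[0,1)$ onto $(0,m_0]$, and $m(s)/\sqrt{1-s^2}$ has a positive finite limit as $s\to1$.
\end{theorem}

Next, we consider the minimization problem
\[
e(\mu,p):=\inf\{E(U):U\in X,\ M(U)=\mu,\ P(U)=p\},
\]
and we denote the set of minimizers by $\scM_{\mu,p}$.

\begin{theorem}\label{thm2}
Let $0<\mu<m_0$ and $p\in\R^2$. Define $s\in(0,1)$ by $m(s)=\mu$. Then
\begin{equation}\label{diagram}
e(\mu,p)=
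\begin{cases}
|p|^2/\mu,&\text{if }|p|\le s\mu/2,\\
s|p|-s^2\mu/4,&\text{if }|p|>s\mu/2.
\end{cases}
\end{equation}
In the first case there is no minimizer. In the second case $\scM_{\mu,p}$ is nonempty and compact in $X$ up to translations, and
\begin{equation}\label{minimizers}
\scM_{\mu,p}=\Big\{U\in\bigcup_{\omega>s^2/4}\scG_{\omega,c}:P(U)=p\Big\},\qquad c:=\frac{sp}{|p|}.
\end{equation}
Every ground state with nonzero velocity belongs to one of these sets.

Moreover, $m$ is differentiable at all but countably many $s$. At such $s$, the set \eqref{minimizers} equals $\scG_{\omega,c}$, where $\omega$ is determined by $|p|=s\mu/2-(\omega-s^2/4)m'(s)$.
\end{theorem}

To describe the position of a solution, we define the center $b(u)\in\R^2$ of $u\in L^2\setminus\{0\}$ by
\[
\int\arctan\big(x_j-b_j(u)\big)|u(x)|^2\,dx=0,\qquad j=1,2.
\]
The integral is strictly decreasing in $b_j$ and changes sign. Hence $b$ is well defined and continuous on $L^2\setminus\{0\}$, and $b(e^{i\theta}u(\cdot-y))=b(u)+y$. The following theorem is our main result.

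\begin{theorem}\label{thm3}
Let $0<|c|<1$, $\omega>|c|^2/4$, and $\Phi\in\scG_{\omega,c}$. Put $\scM:=\scM_{M(\Phi),P(\Phi)}$. For every $\varepsilon>0$ there exists $\delta>0$ such that, if $\dist_X(U_0,\scM)<\delta$, then the solution $U$ of \eqref{Z} with $U(0)=U_0$ is global and satisfies
\[
\dist_X(U(t),\scM)<\varepsilon,\qquad
|b(u(t))-b(u(0))-ct|\le\varepsilon(1+|t|)
\]
for all $t\in\R$.
\end{theorem}

For small speeds we can say more. For $\Phi=(u,W)\in X$, let
\[
\cO(\Phi):=\{(e^{i\theta}u(\cdot-y),W(\cdot-y)):\theta\in\R,\ y\in\R^2\}.
\]

\begin{theorem}\label{thm4}
There exists $s_0\in(0,1)$ with the following property. Let $0<|c|<s_0$, $\omega>|c|^2/4$, and $\Phi\in\scG_{\omega,c}$. Then $\scG_{\omega,c}=\scM_{M(\Phi),P(\Phi)}=\cO(\Phi)$. Moreover, there exist $\delta,C>0$, depending on $(\omega,c)$, such that $\|U_0-\Phi\|_X<\delta$ implies
\begin{equation}\label{lip}
\sup_{t\in\R}\dist_X(U(t),\cO(\Phi))\le C\|U_0-\Phi\|_X.
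\end{equation}
\end{theorem}

\begin{remark}
\

\begin{enumerate}
\item For $s_0\le|c|<1$ we do not prove that the ground state is unique up to phase and translation. In this range Theorem \ref{thm3} is stability of a set, in the sense of Cazenave and Lions \cite{CL82}. All waves in this set have the same velocity, mass, momentum, and energy.
\item At any nonzero subsonic velocity, the estimate \eqref{lip} holds for each nondegenerate ground state (Proposition \ref{prop:lip}).
\item For small $|c|$, every solution of the profile equation which is close to $Q$ is a ground state (Proposition \ref{prop:unique}). Thus Theorem \ref{thm4} applies to the waves obtained by perturbing the standing wave.
\end{enumerate}
\end{remark}

The massless action also gives information on data which need not be close to a solitary wave. For $0<|c|<1$, we define
\[
\scK_c^-:=\{U\in X:M(U)<m_0,\ S_{|c|^2/4,c}(U)<0\}.
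\]

\begin{theorem}\label{thm5}
The set $\scK_c^-$ is nonempty, open, and invariant under \eqref{Z}. For each $U_0\in\scK_c^-$ there exist $R>0$ and $y:\R\to\R^2$ such that
\[
\int_{|x-y(t)|<R}|u(t,x)|^2\,dx\ge m(|c|)\quad\text{for all }t\in\R.
\]
\end{theorem}

In three dimensions, Guo and Nakanishi \cite{GN14} proved scattering for small radial data in the energy space. For general data in two dimensions, no smallness condition in a Sobolev space is sufficient.

\begin{corollary}\label{cor}
Let $k\ge1$ be an integer and $\varepsilon>0$. There exist Schwartz data $U_0\in X$ with $\|u_0\|_{H^k}+\|W_0\|_{H^k}<\varepsilon$ such that all solutions starting in an $X$-neighborhood of $U_0$ are global and satisfy $\inf_{t\in\R}\|u(t)\|_{L^4}>0$. In particular, none of them scatters.
\end{corollary}

\subsection{Comparison with the mass-critical NLS}

When the speed of sound tends to infinity, \eqref{Z} formally reduces to
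\[
i\partial_tu+\Delta u+|u|^2u=0,\qquad (t,x)\in\R\times\R^2.
\]
By the Galilean and scaling invariances, the ground states of this equation with velocity $c$ have mass $m_0$ and momentum $m_0c/2$, whatever their width. Hence the conservation laws do not control the width. Moreover, all solutions with mass below $m_0$ scatter \cite{D15}.

For \eqref{Z}, the ground states with velocity $c\ne0$ also form a family of arbitrary width and constant mass, but there are two differences. First, their mass is strictly less than $m_0$, and this prevents nearby solutions from concentrating. Secondly, the sound wave carries a part of the momentum which is proportional to $\omega-|c|^2/4$, and this prevents them from spreading. Both effects vanish at $c=0$.

\subsection{Idea of the Proofs}

As in \cite{FHI17}, we write the action in terms of $\psi=e^{-ic\cdot x/2}u$. After completing the square in $W$, we find that the massless action $S_{|c|^2/4,c}$ is nonnegative when $M\le m(|c|)$. At the mass $m(|c|)$ it vanishes exactly on the ground states with velocity $c$, for all frequencies at once. Given the mass and the momentum of a solution, we choose $|c|$ from the mass and the direction of $c$ from the momentum. Then the massless action controls everything except the scale of $\psi$, and the two effects described above control the scale.

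\begin{remark}
The elliptic equation \eqref{elliptic} below is of Davey--Stewartson type. The existence of an optimizer for \eqref{defm} is proved by known methods; see Weinstein \cite{W83}, Cipolatti \cite{C92}, and Papanicolaou, Sulem, Sulem, and Wang \cite{PSSW94}. A critical mass which decreases with the speed also appears for boson stars \cite{FJL07} and for the half-wave equation \cite{KLR13}. We pass from compactness to stability as in \cite{CL82}, and the proof of \eqref{lip} is a version of the energy--momentum method \cite{GSS90}. The main new point is Theorem \ref{thm2}, which identifies all moving ground states as global minimizers of the energy under conserved constraints.
\end{remark}

Section \ref{sec2} contains the proofs of Theorems \ref{thm1} and \ref{thm2}. In Section \ref{sec3} we prove Theorems \ref{thm3}--\ref{thm5} and Corollary \ref{cor}. Appendix \ref{app} treats uniqueness for small speeds and non-existence for $|c|\ge1$.

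\section{Variational Characterization of the traveling waves}\label{sec2}

\subsection{Preliminaries}

Throughout this section we assume $|c|<1$, and we use the notation
\[
\lambda:=\omega-\frac{|c|^2}4,\qquad \psi:=e^{-ic\cdot x/2}u,\qquad
K_c(\psi):=\|\nabla\psi\|^2-\frac12N_c(\psi).
\]
Since $1\le a_c\le(1-|c|^2)^{-1}$, we have
\begin{equation}\label{Nbound}
\|\psi\|_{L^4}^4\le N_c(\psi)\le(1-|c|^2)^{-1}\|\psi\|_{L^4}^4.
\end{equation}
In particular $m(|c|)>0$. By \eqref{defm},
\begin{equation}\label{GN}
K_c(\psi)\ge\left(1-\frac{\|\psi\|^2}{m(|c|)}\right)\|\nabla\psi\|^2.
\end{equation}

Let $\Pi$ be the orthogonal projection in $L^2$ onto the curl-free fields. The equation $\dv(v-cn)=0$ means $v=\Pi(cn)$, that is, $\hat v=\xi(c\cdot\xi)|\xi|^{-2}\hat n$. Hence the last two equations in \eqref{profile} have exactly one solution in $\cH$, namely
\[
W_c(\psi):=(n,v),\qquad n=-T_c(|\psi|^2),\quad v=\Pi(cn).
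\]
The map $W_c:L^4\to\cH$ is a continuous quadratic map. We see that $U$ is a profile if and only if $W=W_c(\psi)$ and $\psi\in H^1\setminus\{0\}$ solves
\begin{equation}\label{elliptic}
-\Delta\psi+\lambda\psi=T_c(|\psi|^2)\psi.
\end{equation}
We also define the quadratic form
\[
q_c(W):=\frac12\|W\|^2-\int n\,c\cdot v\,dx\ \ge\ \frac{1-|c|}2\|W\|^2.
\]

\begin{lemma}
For all $U\in X$ and $\omega\in\R$, we have
\begin{equation}\label{key}
S_{\omega,c}(U)=K_c(\psi)+\lambda\|\psi\|^2+q_c\big(W-W_c(\psi)\big).
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square gives
\[
\|\nabla\psi\|^2=\|\nabla u\|^2-c\cdot\im\int\overline u\,\nabla u\,dx+\frac{|c|^2}4\|u\|^2.
\]
Therefore $S_{\omega,c}(U)=\|\nabla\psi\|^2+\lambda\|\psi\|^2+q_c(W)+\int n|\psi|^2dx$. The sum of the last two terms is a quadratic polynomial in $W\in\cH$. Its critical point is given by $n-c\cdot v+|\psi|^2=0$ and $v=\Pi(cn)$, so it is $W_c(\psi)$. The critical value is half of the linear term, which is $-N_c(\psi)/2$. This proves \eqref{key}.
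\end{proof}

In the massless case $\lambda=0$, \eqref{GN} and \eqref{key} give
\begin{equation}\label{massless}
E(U)\ge c\cdot P(U)-\frac{|c|^2}4M(U)\qquad\text{if }M(U)\le m(|c|).
\end{equation}
For $\omega=0$ and $c=0$, they give
\begin{equation}\label{apriori}
E(U)\ge\left(1-\frac{M(U)}{m_0}\right)\|\nabla u\|^2+\frac12\big\|n+|u|^2\big\|^2+\frac12\|v\|^2.
\end{equation}
Thus a set on which $\sup M<m_0$ and $\sup E<\infty$ is bounded in $X$. In particular, solutions with $M<m_0$ are global and bounded.

The next two lemmas are versions of the lemmas of Lieb \cite{L83} and of Brezis and Lieb \cite{BL83}.

\begin{lemma}\label{lem:lieb}
Suppose that $\limsup_k\|f_k\|_{H^1}\le B$ and $\liminf_k\|f_k\|_{L^4}^4\ge\kappa>0$. Then there exist $y_k\in\R^2$ such that a subsequence of $f_k(\cdot+y_k)$ converges weakly in $H^1$ to a function $f$ with $\|f\|^2\ge\kappa/(CB^2)$. Here $C$ is an absolute constant.
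\end{lemma}

\begin{proof}
On a unit square $D$ we have $\|g\|_{L^4(D)}^4\le C\|g\|_{L^2(D)}^2\|g\|_{H^1(D)}^2$. Summing over a tiling of the plane, we find squares $D_k$ with $\liminf_k\|f_k\|_{L^2(D_k)}^2\ge\kappa/(CB^2)$. We take the centers of $D_k$ as $y_k$ and apply the Rellich theorem.
\end{proof}

\begin{lemma}\label{lem:split}
If $f_k\rightharpoonup f$ in $H^1$ and $r_k:=f_k-f$, then
\[
K_c(f_k)=K_c(f)+K_c(r_k)+o(1).
\]
The same splitting holds for $\|\cdot\|^2$ and $\|\nabla\cdot\|^2$.
\end{lemma}

\begin{proof}
The statement for the two norms follows from weak convergence. The sequence $r_k$ is bounded in $L^4$ and tends to $0$ in $L^4_{\rm loc}$. Hence
\[
|f_k|^2-|f|^2-|r_k|^2=2\re(\overline fr_k)\to0\ \text{ in }L^2,\qquad |r_k|^2\rightharpoonup0\ \text{ in }L^2.
\]
Since $T_c$ is bounded and symmetric on $L^2$, we get $N_c(f_k)=N_c(f)+N_c(r_k)+o(1)$.
\end{proof}

\begin{lemma}\label{lem:poh}
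Let $\lambda\in\R$, and let $\psi\in H^1\setminus\{0\}$ solve \eqref{elliptic}. Then $\psi$ and $W_c(\psi)$ belong to $H^k$ for all $k$, and
\[
\lambda>0,\qquad K_c(\psi)=0,\qquad\|\nabla\psi\|^2=\lambda\|\psi\|^2,\qquad x\cdot\nabla\psi\in H^1.
\]
\end{lemma}

\begin{proof}
Put $(n,v):=W_c(\psi)$ and $\rho:=|\psi|^2$. Since $(1-\Delta)\psi=(1-\lambda)\psi-n\psi\in L^2+L^{3/2}$, we have $\psi\in L^\infty$. Then $n\psi\in L^2$, so $\psi\in H^2$. For $k\ge2$ the space $H^k$ is an algebra on which $T_c$ and $\Pi$ are bounded, and the regularity follows by induction.

Using $\rho=c\cdot v-n$, $\curl v=0$, and $\dv(cn-v)=0$, we get
\[
n\,\partial_l\rho=\frac12\partial_l(|v|^2-n^2)+\sum_j\partial_j\big((c_jn-v_j)v_l\big).
\]
On the other hand, $2\re(\Delta\psi\,\partial_l\overline\psi)=(\lambda+n)\partial_l\rho$ by \eqref{elliptic}. Therefore the integrable tensor
\[
\Theta_{jl}:=2\re(\partial_j\psi\,\partial_l\overline\psi)-(c_jn-v_j)v_l
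-\delta_{jl}\Big(|\nabla\psi|^2+\lambda\rho+\frac{|v|^2-n^2}2\Big)
\]
satisfies $\sum_j\partial_j\Theta_{jl}=0$. We test this equation with $x_l\chi(x/R)$, where $\chi$ is a cutoff function, and let $R\to\infty$. It follows that the trace of $\Theta$ has integral zero. The trace equals $-2\lambda\rho+n(n-c\cdot v)=-2\lambda\rho-n\rho$. Hence $2\lambda\|\psi\|^2=N_c(\psi)>0$. Testing \eqref{elliptic} with $\psi$ gives $\|\nabla\psi\|^2+\lambda\|\psi\|^2=N_c(\psi)$. The first three assertions follow.

Finally, let $w:=\exp(\frac{\sqrt\lambda}2\min\{|x|,R\})$. Testing \eqref{elliptic} with $w^2\psi$, we obtain
\[
\|\nabla(w\psi)\|^2+\int\Big(\frac34\lambda+n\Big)w^2\rho\,dx\le0.
\]
Since $n$ is bounded and tends to $0$ at infinity, $w\psi$ is bounded in $H^1$ uniformly in $R$. Thus $\psi$, $\nabla\psi$, and $\Delta\psi=(\lambda+n)\psi$ decay exponentially in the $L^2$ sense. Hence $x_j\psi\in H^2$ for $j=1,2$, and so $x\cdot\nabla\psi\in H^1$.
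\end{proof}

\subsection{Ground States}

\begin{proposition}\label{prop:cpt}
Let $\{\psi_k\}$ be bounded in $H^1$, and assume that
\[
\|\psi_k\|^2\to m(|c|),\qquad K_c(\psi_k)\to0,\qquad\liminf_{k\to\infty}\|\nabla\psi_k\|>0.
\]
Then, after translations, a subsequence of $\{\psi_k\}$ converges strongly in $H^1$.
\end{proposition}

\begin{proof}
We write $m=m(|c|)$. Since $N_c(\psi_k)=2\|\nabla\psi_k\|^2+o(1)$, \eqref{Nbound} gives $\liminf_k\|\psi_k\|_{L^4}>0$. By Lemma \ref{lem:lieb}, we may assume that $\psi_k\rightharpoonup\psi\ne0$. Put $r_k:=\psi_k-\psi$. Then $\|\psi\|^2\le m$ and $\|r_k\|^2\to m-\|\psi\|^2$. By Lemma \ref{lem:split} and \eqref{GN},
\[
o(1)=K_c(\psi)+K_c(r_k)\ge\Big(1-\frac{\|\psi\|^2}m\Big)\|\nabla\psi\|^2+\frac{\|\psi\|^2}m\|\nabla r_k\|^2+o(1).
\]
The first two terms on the right are nonnegative. Since $\psi\ne0$, we conclude that $\|\psi\|^2=m$ and $\|\nabla r_k\|\to0$. Hence $r_k\to0$ in $H^1$.
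\end{proof}

\begin{lemma}\label{lem:G}
Let $(\omega,c)$ satisfy \eqref{range}. Then $\scG_{\omega,c}$ is not empty, and $U\in X$ belongs to $\scG_{\omega,c}$ if and only if $W=W_c(\psi)$ and
\begin{equation}\label{char}
\|\psi\|^2=m(|c|),\qquad\|\nabla\psi\|^2=\lambda m(|c|),\qquad K_c(\psi)=0.
\end{equation}
A profile is a ground state if and only if its mass is $m(|c|)$.
\end{lemma}

\begin{proof}
Since $a_c$ is homogeneous of degree $0$, the quotient in \eqref{defm} is invariant under $\psi\mapsto\alpha\psi(\beta\,\cdot)$ for $\alpha,\beta>0$. We can therefore take a minimizing sequence which satisfies the first two conditions in \eqref{char}. Then $K_c(\psi_k)\to0$, and Proposition \ref{prop:cpt} gives a function satisfying \eqref{char}.

Any function satisfying \eqref{char} attains the infimum \eqref{defm}. The Euler--Lagrange equation is
\[
\frac{-\Delta\psi}{\|\nabla\psi\|^2}+\frac\psi{\|\psi\|^2}=\frac{2T_c(|\psi|^2)\psi}{N_c(\psi)},
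\]
and by \eqref{char} this is \eqref{elliptic}. So there is a profile with mass $m(|c|)$.

Let $U$ be any profile. By Lemma \ref{lem:poh} we have $K_c(\psi)=0$. Hence $M(U)\ge m(|c|)$ by \eqref{GN}, and $S_{\omega,c}(U)=\lambda M(U)$ by \eqref{key}. Thus the ground states are the profiles with mass $m(|c|)$. They satisfy \eqref{char} by Lemma \ref{lem:poh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The condition \eqref{range} is necessary by Proposition \ref{prop:non} and Lemma \ref{lem:poh}. In view of Lemma \ref{lem:G}, it remains to study $m$. Let $c=(s,0)$. Then
\begin{equation}\label{sup}
\frac1{m(|s|)}=\sup_{\psi\ne0}\frac{N_{(s,0)}(\psi)}{2\|\psi\|^2\|\nabla\psi\|^2},\qquad -1<s<1.
\end{equation}
The symbol $a_{(s,0)}(\xi)$ is convex in $s$. Hence $1/m(|s|)$ is convex and finite, and so it is continuous. For $\xi_1\ne0$ the symbol is strictly increasing in $s\in[0,1)$. Since the supremum is attained, $m$ is strictly decreasing.

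Put $\gamma:=\sqrt{1-s^2}$, and let $\tilde\rho(\xi_1,y)$ be the unitary Fourier transform of $\rho=|\psi|^2$ in the first variable. Since $a_c=1+s^2\xi_1^2/(\gamma^2\xi_1^2+\xi_2^2)$, we have for Schwartz functions $\psi$
\begin{equation}\label{sonic}
N_c(\psi)=\|\psi\|_{L^4}^4+\frac{s^2}{2\gamma}\iiint|\xi_1|e^{-\gamma|\xi_1||y-z|}\tilde\rho(\xi_1,y)\overline{\tilde\rho(\xi_1,z)}\,d\xi_1\,dy\,dz.
\end{equation}
Let $C_*$ be the best constant in the one-dimensional inequality
\[
\big\||f|^2\big\|_{\dot H^{1/2}(\R)}^2\le C_*\|f\|^2\|f'\|^2.
\]
It is finite, because the left side is at most $2\|f\|_{L^\infty}^2\|f\|\|f'\|$ and $\|f\|_{L^\infty}^2\le\|f\|\|f'\|$. By the Cauchy--Schwarz inequality, the triple integral in \eqref{sonic} is at most
\[
\Big(\int\|\rho(\cdot,y)\|_{\dot H^{1/2}}\,dy\Big)^2\le C_*\|\psi\|^2\|\partial_1\psi\|^2.
\]
By density, $1/m(s)\le1/m_0+C_*/(4\gamma)$. Conversely, take $\psi=f(x_1)g(x_2)$ with Schwartz functions $f\neq0$ and $g$, where $\|g\|=1$. Dominated convergence in \eqref{sonic} gives
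\[
\liminf_{s\to1}\frac\gamma{m(s)}\ge\frac{\||f|^2\|_{\dot H^{1/2}}^2}{4\|f\|^2(\|f'\|^2+\|f\|^2\|g'\|^2)}.
\]
We let $\|g'\|\to0$ and take the supremum over $f$. It follows that $m(s)/\gamma\to4/C_*$. In particular $m(s)\to0$ as $s\to1$, and the proof is complete.
\end{proof}

\subsection{Minimization at Fixed Mass and Momentum}

We first compute the momentum of a ground state. No symmetry of the ground state is needed.

\begin{lemma}\label{lem:P}
Let $s:=|c|\in(0,1)$ and $U=(u,n,v)\in\scG_{\omega,c}$. Then $v\ne0$ and
\begin{equation}\label{P}
P(U)=\Big(\frac{m(s)}2+\frac{\|v\|^2}{s^2}\Big)c.
\end{equation}
If $m$ is differentiable at $s$, then $\|v\|^2=-\lambda s\,m'(s)$.
\end{lemma}

\begin{proof}
Since $|\hat v|=|c\cdot\xi||\xi|^{-1}|\hat n|$ and $n\ne0$, we have $v\ne0$. By \eqref{GN} and \eqref{char},
\[
0\le K_c(e^{i\zeta\cdot x}\psi)=|\zeta|^2m(s)+2\zeta\cdot\im\int\overline\psi\,\nabla\psi\,dx\qquad\text{for all }\zeta\in\R^2.
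\]
Hence $\im\int\overline\psi\nabla\psi\,dx=0$. Moreover, $\int n\,c\cdot v\,dx=\|v\|^2$ because $v=\Pi(cn)$. Therefore
\[
c\cdot P(U)=\frac{s^2}2m(s)+\|v\|^2.
\]
The inequality \eqref{massless} holds for every velocity $c'$ with $|c'|=s$, and it is an equality for $c'=c$ by \eqref{key} and Lemma \ref{lem:G}. Thus $c$ maximizes $c'\cdot P(U)$ on the circle $|c'|=s$. It follows that $P(U)$ is parallel to $c$, and we obtain \eqref{P}.

For the last assertion we may assume that $c=(s,0)$. The function $\psi$ attains the supremum in \eqref{sup} at $s$, and it is a competitor at all other speeds. So the derivatives in $s$ of $1/m$ and of the quotient of $\psi$ agree. Since $\partial_sa_c=2s\,\xi_1^2|\xi|^{-2}a_c^2$, we have $\partial_sN_c(\psi)=2\|v\|^2/s$. Hence
\[
-\frac{m'(s)}{m(s)^2}=\frac{\|v\|^2}{s\lambda m(s)^2}.\qedhere
\]
\end{proof}

For $U$ as in Lemma \ref{lem:P} and $\tau>0$, we put
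\[
\psi_\tau:=\tau\psi(\tau\,\cdot),\qquad U_\tau:=\big(e^{ic\cdot x/2}\psi_\tau,\ W_c(\psi_\tau)\big).
\]
By Lemma \ref{lem:G}, $U_\tau$ is a ground state with velocity $c$ and frequency $s^2/4+\tau^2\lambda$. Since $W_c(\psi_\tau)=\tau^2W_c(\psi)(\tau\,\cdot)$, we have
\begin{equation}\label{Ptau}
P(U_\tau)=\Big(\frac{m(s)}2+\tau^2\frac{\|v\|^2}{s^2}\Big)c.
\end{equation}

The following proposition is the key to the stability.

\begin{proposition}\label{prop:main}
Let $0<s<1$, $\mu=m(s)$, and $|p|>s\mu/2$. Let $\{U_k\}\subset X$ satisfy
\[
M(U_k)\to\mu,\qquad P(U_k)\to p,\qquad E(U_k)\to s|p|-\frac{s^2\mu}4.
\]
Then, after translations, a subsequence of $\{U_k\}$ converges strongly in $X$.
\end{proposition}

\begin{proof}
Put $c:=sp/|p|$, $U_k=(u_k,W_k)$, and $\psi_k:=e^{-ic\cdot x/2}u_k$.

\noindent{\bf Step 1.}
Since $s>0$, Theorem \ref{thm1} gives $\mu<m_0$. Hence $\{U_k\}$ is bounded in $X$ by \eqref{apriori}, and $\{\psi_k\}$ is bounded in $H^1$.

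\noindent{\bf Step 2.}
By the choice of $c$ and \eqref{key},
\[
K_c(\psi_k)+q_c\big(W_k-W_c(\psi_k)\big)=S_{s^2/4,c}(U_k)\to0.
\]
We have $\liminf_kK_c(\psi_k)\ge0$ by \eqref{GN} and Step 1. Since $q_c$ is coercive, we get
\begin{equation}\label{step2}
K_c(\psi_k)\to0,\qquad\|W_k-W_c(\psi_k)\|\to0.
\end{equation}

\noindent{\bf Step 3.}
We show that $\liminf_k\|\nabla\psi_k\|>0$. Suppose that $\|\nabla\psi_k\|\to0$ along a subsequence. Then $\psi_k\to0$ in $L^4$, so $W_k=(n_k,v_k)\to0$ in $L^2$ by \eqref{step2}. Therefore
\[
P(U_k)=\frac c2\|\psi_k\|^2+\im\int\overline{\psi_k}\,\nabla\psi_k\,dx+\int n_kv_k\,dx\to\frac\mu2c.
\]
This contradicts $|p|>s\mu/2$.

\noindent{\bf Step 4.}
By Proposition \ref{prop:cpt}, there exist $y_k$ such that $\psi_k(\cdot+y_k)\to\psi$ in $H^1$ along a subsequence. We may also assume that $e^{ic\cdot y_k/2}$ converges. Then $u_k(\cdot+y_k)$ converges in $H^1$. By \eqref{step2}, $W_k(\cdot+y_k)\to W_c(\psi)$ in $L^2$.
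\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
First, let $|p|>s\mu/2$ and $c=sp/|p|$. If $M(U)=\mu$ and $P(U)=p$, then \eqref{massless} gives $E(U)\ge s|p|-s^2\mu/4$. By \eqref{key}, equality holds if and only if $K_c(\psi)=0$ and $W=W_c(\psi)$. By Lemma \ref{lem:G}, this means that $U\in\scG_{\omega,c}$ for some $\omega$, namely $\omega=s^2/4+\|\nabla\psi\|^2/\mu$. By \eqref{Ptau}, there is a ground state with velocity $c$ and momentum $p$. This proves \eqref{minimizers} and the second line of \eqref{diagram}. The compactness follows from Proposition \ref{prop:main}.

Next, let $|p|\le s\mu/2$ and $c=2p/\mu$. Then $|c|\le s$, so $\mu\le m(|c|)$, and \eqref{massless} gives $e(\mu,p)\ge|p|^2/\mu$. Take a real function $g\in H^1$ with $\|g\|^2=\mu$. The states $(e^{ic\cdot x/2}\tau g(\tau x),0)$ satisfy the constraints, and their energy tends to $|p|^2/\mu$ as $\tau\to0$. This proves the first line of \eqref{diagram}. A minimizer would satisfy $K_c(\psi)=0$ and $W=W_c(\psi)$. Then \eqref{GN} forces $|c|=s$, so the minimizer would be a ground state. This contradicts \eqref{P}, since $p=\mu c/2$.

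By \eqref{P}, every ground state with speed $s>0$ satisfies $|P|>s\,m(s)/2$, and its momentum has the direction of its velocity. Hence it belongs to one of the sets \eqref{minimizers}.

Finally, the convex function $1/m$ is differentiable outside a countable set. At a point of differentiability, Lemma \ref{lem:P} shows that $m'(s)<0$ and that $|P|=s\mu/2-\lambda m'(s)$ on $\scG_{\omega,c}$. The right side is strictly increasing in $\omega$, and the last assertion follows.
\end{proof}

\section{Stability}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $M=m(|c|)<m_0$ on $\scM$, solutions starting close to $\scM$ are global. Let $U_k$ be solutions with $\dist_X(U_k(0),\scM)\to0$, and let $t_k\in\R$ be arbitrary. The set $\scM$ is bounded, and $M$, $P$, $E$ are uniformly continuous on bounded sets. By the conservation laws and Theorem \ref{thm2}, the sequence $U_k(t_k)$ satisfies the assumptions of Proposition \ref{prop:main}. Hence, along a subsequence, $U_k(t_k,\cdot+y_k)$ converges in $X$ to some $V$, and $V\in\scM$ by continuity. In particular,
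\begin{equation}\label{conv1}
\dist_X(U_k(t_k),\scM)\to0.
\end{equation}
By \eqref{minimizers}, the solution with data $V$ is a solitary wave with velocity $c$. Its center moves with velocity $c$. The continuity of the flow and of $b$ gives
\begin{equation}\label{conv2}
\sup_{|\tau|\le1}\big|b(u_k(t_k+\tau))-b(u_k(t_k))-c\tau\big|\to0
\end{equation}
along the same subsequence.

Since $U_k$ and $t_k$ were arbitrary, there exists $\delta>0$ such that the quantities in \eqref{conv1} and \eqref{conv2} are less than $\varepsilon$ at all times whenever $\dist_X(U_0,\scM)<\delta$. We obtain the estimate of the center by dividing the interval between $0$ and $t$ into at most $1+|t|$ intervals of length at most one.
\end{proof}

We turn to the stability of a single orbit. We regard $H^1$ as a real Hilbert space. Let $\Phi=(e^{ic\cdot x/2}\phi,W_c(\phi))\in\scG_{\omega,c}$, and put
\[
\widetilde S(\psi):=K_c(\psi)+\lambda\|\psi\|^2,\qquad L:=\widetilde S''(\phi):H^1\to H^{-1}.
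\]
Then
\begin{equation}\label{hess}
\begin{aligned}
\frac12\langle Lf,f\rangle=\|\nabla f\|^2+\lambda\|f\|^2&-\int T_c(|\phi|^2)|f|^2\,dx\\
&-2\int\re(\overline\phi f)\,T_c\re(\overline\phi f)\,dx.
\end{aligned}
\end{equation}
The two integrals define compact quadratic forms on $H^1$, because $\phi$ and $T_c(|\phi|^2)$ are bounded and tend to $0$ at infinity. The kernel of $L$ contains $i\phi$, $\partial_1\phi$, and $\partial_2\phi$. We say that $\Phi$ is \emph{nondegenerate} if these three functions span the kernel over $\R$.

We will use the following observation. Suppose that
\[
d:=\inf_{\theta,y}\|e^{i\theta}\psi(\cdot+y)-\phi\|_{H^1}<\|\phi\|_{H^1}.
\]
The square of the norm tends to $\|\psi\|_{H^1}^2+\|\phi\|_{H^1}^2$ as $|y|\to\infty$, so the infimum is attained. At a minimum point, the function $f:=e^{i\theta}\psi(\cdot+y)-\phi$ satisfies
\begin{equation}\label{mod}
\|f\|_{H^1}=d,\qquad f\perp i\phi,\ \partial_1\phi,\ \partial_2\phi\quad\text{in }H^1.
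\end{equation}

\begin{proposition}\label{prop:lip}
Let $0<|c|<1$, and let $\Phi\in\scG_{\omega,c}$ be nondegenerate. Then there exist $\delta,C>0$ such that $\|U_0-\Phi\|_X<\delta$ implies \eqref{lip}.
\end{proposition}

\begin{proof}
We use the coordinates $(\psi,Z):=(e^{-ic\cdot x/2}u,\ W-W_c(\psi))$ on $X$. This change of variables and its inverse are smooth and Lipschitz on bounded sets, and they map orbits to orbits. In these coordinates $\Phi=(\phi,0)$ and $S_{\omega,c}=\widetilde S(\psi)+q_c(Z)$. The Hessian of $S_{\omega,c}$ at $\Phi$ is
\[
h(z):=\langle Lf,f\rangle+2q_c(Z),\qquad z=(f,Z).
\]
Let $M'$ and $P'$ be the derivatives of $M$ and $P$ at $\Phi$, and let $Y:=(\ker L)^\perp\times\cH$, where the complement is taken in $H^1$.

\noindent{\bf Step 1.}
We show that $z=0$ if $z\in Y$, $M'z=0$, $P'z=0$, and $h(z)\le0$. The function $\phi$ is a critical point of $\widetilde S$. By \eqref{GN}, it minimizes $\widetilde S$ on the sphere $\|\psi\|^2=m(|c|)$. Hence $L$ is nonnegative on the tangent space $\{f:\re\int\overline\phi f\,dx=0\}$. The condition $M'z=0$ says that $f$ lies in this space. Therefore $Z=0$ and $\langle Lf,f\rangle=0$. By the Cauchy--Schwarz inequality, $Lf$ vanishes on the tangent space, so $Lf\in\R\phi$.

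The functions $\phi_\tau=\tau\phi(\tau\,\cdot)$ satisfy $\widetilde S'(\phi_\tau)=2(1-\tau^2)\lambda\phi_\tau$. By Lemma \ref{lem:poh} we can differentiate at $\tau=1$, and we obtain
\[
L\Lambda\phi=-4\lambda\phi,\qquad\Lambda\phi:=\phi+x\cdot\nabla\phi.
\]
Hence $f=\alpha\Lambda\phi+f_0$ with $\alpha\in\R$ and $f_0\in\ker L$. Since $\Phi$ is nondegenerate and $P$ is constant on orbits, $P'(f_0,0)=0$. On the other hand, \eqref{Ptau} gives $P'(\Lambda\phi,0)=2\|v\|^2c/|c|^2\ne0$. Therefore $\alpha=0$. Since $z\in Y$, we get $f=0$.

\noindent{\bf Step 2.}
There exist $A,\kappa>0$ such that
\[
h(z)+2A\big(|M'z|^2+|P'z|^2\big)\ge\kappa\|z\|_X^2\qquad\text{for all }z\in Y.
\]
Otherwise there are $z_k\in Y$ with $\|z_k\|_X=1$ and $h(z_k)+k(|M'z_k|^2+|P'z_k|^2)\le1/k$. We may assume that $z_k\rightharpoonup z\in Y$. Since $h(z_k)$ is bounded, $M'z=0$ and $P'z=0$. By \eqref{hess}, $h$ is the sum of the square of an equivalent norm on $X$ and a compact form. Hence $h(z)\le0$, and $z=0$ by Step 1. Then the compact part of $h(z_k)$ tends to $0$. This gives $\liminf_kh(z_k)>0$, which is a contradiction.

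\noindent{\bf Step 3.}
We define
\begin{align*}
F(U):={}&S_{\omega,c}(U)-S_{\omega,c}(\Phi)\\
&+A|M(U)-M(\Phi)|^2+A|P(U)-P(\Phi)|^2.
\end{align*}
This functional is smooth, conserved, and constant on orbits. It satisfies $F(\Phi)=0$ and $F'(\Phi)=0$, and its Hessian at $\Phi$ is the form in Step 2. By \eqref{mod} and the Taylor formula, there exist $r,C_1>0$ such that
\[
C_1^{-1}\dist_X(U,\cO(\Phi))^2\le F(U)\le C_1\dist_X(U,\cO(\Phi))^2
\]
whenever $\dist_X(U,\cO(\Phi))\le r$. Thus $\dist_X(U(t),\cO(\Phi))\le C_1\|U_0-\Phi\|_X$ as long as the distance is at most $r$. If $\delta$ is small, the solution is global, and by continuity in $t$ the distance never reaches $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Take $s_0$ from Proposition \ref{prop:unique}. The scaling $\psi\mapsto\psi_\tau$ reduces \eqref{elliptic} and \eqref{char} to the case $\lambda=1$. Hence, for every $\omega>|c|^2/4$, the set $\scG_{\omega,c}$ is a single orbit of nondegenerate ground states. By \eqref{Ptau}, different frequencies give different momenta. So $\scM_{M(\Phi),P(\Phi)}=\cO(\Phi)$ by \eqref{minimizers}. The estimate \eqref{lip} follows from Proposition \ref{prop:lip}.
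\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
The set $\scK_c^-$ is open and invariant because it is defined by strict inequalities for continuous conserved quantities. Let $\phi$ satisfy \eqref{char} for some $\lambda>0$. Then $K_c(\alpha\phi)<0$ for $\alpha>1$. Since $m(|c|)<m_0$, the state $(e^{ic\cdot x/2}\alpha\phi,W_c(\alpha\phi))$ belongs to $\scK_c^-$ when $\alpha>1$ is close to $1$.

Let $U_0\in\scK_c^-$ and $\psi(t):=e^{-ic\cdot x/2}u(t)$. By \eqref{apriori} and \eqref{key}, there exist $B,\kappa>0$ such that $\|\psi(t)\|_{H^1}\le B$ and $K_c(\psi(t))\le-\kappa$ for all $t$. Suppose that the conclusion fails. Then there are times $t_k$ such that $f_k:=\psi(t_k)$ has mass less than $m(|c|)$ in every disc of radius $k$. This sequence has the following properties:
\begin{enumerate}
\item[(a)] $\limsup_k\|f_k\|_{H^1}\le B$ and $\limsup_kK_c(f_k)\le-\kappa$;
\item[(b)] every weak limit of a subsequence of translates of $f_k$ has mass at most $m(|c|)$.
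\end{enumerate}

Consider any sequence satisfying (a) and (b). By (a) and \eqref{Nbound}, we have $\liminf_k\|f_k\|_{L^4}^4\ge2\kappa(1-|c|^2)$. By Lemma \ref{lem:lieb}, we may assume after translations that $f_k\rightharpoonup f$ with $\|f\|^2\ge\eta$, where $\eta>0$ depends only on $B$, $\kappa$, and $c$. By (b) and \eqref{GN}, $K_c(f)\ge0$. Hence $r_k:=f_k-f$ satisfies (a) by Lemma \ref{lem:split}. It also satisfies (b). Indeed, $r_k(\cdot+z_k)\rightharpoonup0$ if $z_k$ is bounded, and $r_k(\cdot+z_k)$ has the same weak limits as $f_k(\cdot+z_k)$ if $|z_k|\to\infty$. Moreover,
\[
\limsup_{k\to\infty}\|r_k\|^2\le\limsup_{k\to\infty}\|f_k\|^2-\eta.
\]
Repeating this step more than $B^2/\eta$ times, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm1}, we can fix $c$ with $0<|c|<1$ and $2^km(|c|)<\varepsilon^2$. Let $U_\tau=(u_\tau,W_\tau)$ be the ground states in \eqref{Ptau}. By Lemma \ref{lem:poh} and scaling,
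\[
\|u_\tau\|_{H^k}^2\to\Big(1+\frac{|c|^2}4\Big)^km(|c|),\qquad\|W_\tau\|_{H^k}\to0\qquad\text{as }\tau\to0.
\]
Fix $\tau$ with $\|u_\tau\|_{H^k}+\|W_\tau\|_{H^k}<\varepsilon$, and apply Theorem \ref{thm3} to $\Phi=U_\tau$. Since $\scM$ is compact up to translations, $\|u\|_{L^4}$ has a positive lower bound on $\scM$. Hence $\inf_t\|u(t)\|_{L^4}>0$ for all data in a neighborhood of $\Phi$. It remains to take Schwartz data $U_0\in X$ sufficiently close to $\Phi$ in $H^k$. These solutions do not scatter, because $\|e^{it\Delta}f\|_{L^4}\to0$ as $|t|\to\infty$ for every $f\in H^1$.
\end{proof}

\appendix
\section{Uniqueness for Small Speeds and Non-existence}\label{app}

We use two classical facts on the case $c=0$, $\lambda=1$ (see \cite{W83,W85,K89}). The functions satisfying \eqref{char} are exactly $e^{i\theta}Q(\cdot-y)$. The kernel of the operator $L_0$ given by \eqref{hess} with $\phi=Q$ is spanned by $iQ$, $\partial_1Q$, and $\partial_2Q$.

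\begin{proposition}\label{prop:unique}
There exist $s_0\in(0,1)$ and $r>0$ such that the following holds for $|c|<s_0$ and $\lambda=1$. Up to phase and translation, there is exactly one function satisfying \eqref{char}, and the corresponding ground state is nondegenerate. Every solution of \eqref{elliptic} with $\|\psi-Q\|_{H^1}<r$ coincides with this function up to phase and translation.
\end{proposition}

\begin{proof}
We write $\widetilde S_c:=K_c+\|\cdot\|^2$ and $Y_0:=(\ker L_0)^\perp\subset H^1$. Since $L_0$ is a compact perturbation of an isomorphism, there exists $\kappa>0$ such that $\|L_0f\|_{H^{-1}}\ge2\kappa\|f\|_{H^1}$ on $Y_0$. We have $\|T_c-1\|_{L^2\to L^2}\le|c|^2/(1-|c|^2)$. Hence we can choose $r<\|Q\|_{H^1}$ and $s_0$ so that
\begin{equation}\label{pert}
\|\widetilde S_c''(\psi)-L_0\|_{H^1\to H^{-1}}\le\kappa\qquad\text{if }\|\psi-Q\|_{H^1}<r,\ |c|<s_0.
\end{equation}
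For $\psi_1,\psi_2\in Q+Y_0$ in this ball, we obtain
\[
\|\widetilde S_c'(\psi_1)-\widetilde S_c'(\psi_2)\|_{H^{-1}}\ge\kappa\|\psi_1-\psi_2\|_{H^1}.
\]
We combine this with \eqref{mod} for $\phi=Q$. It follows that, up to phase and translation, \eqref{elliptic} has at most one solution at distance less than $r$ from the orbit of $Q$.

Next, let $c_k\to0$, and let $\phi_k$ satisfy \eqref{char} with $c=c_k$. Then
\[
\|\phi_k\|^2=\|\nabla\phi_k\|^2=m(|c_k|)\to m_0,\qquad K_0(\phi_k)=K_{c_k}(\phi_k)+o(1)\to0.
\]
By Proposition \ref{prop:cpt} with $c=0$, a subsequence converges to $Q$ up to phase and translation. Thus, after decreasing $s_0$, every function satisfying \eqref{char} is at distance less than $r$ from the orbit of $Q$. Together with Lemma \ref{lem:G}, this proves the statements on uniqueness.

Finally, let $\phi$ satisfy \eqref{char} and $\|\phi-Q\|_{H^1}<r$. By \eqref{pert}, $\widetilde S_c''(\phi)$ is injective on $Y_0$, so its kernel has dimension at most three. The kernel contains $i\phi$, $\partial_1\phi$, and $\partial_2\phi$. These functions are linearly independent over $\R$, since a relation $\zeta\cdot\nabla\phi=i\alpha\phi$ with $\zeta\in\R^2\setminus\{0\}$ and $\alpha\in\R$ would make $|\phi|$ constant in the direction $\zeta$. Hence the ground state is nondegenerate.
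\end{proof}

\begin{proposition}\label{prop:non}
Let $|c|\ge1$ and $\omega\in\R$. If $U\in X$ solves \eqref{profile}, then $U=0$.
\end{proposition}

\begin{proof}
Put $\rho:=|u|^2\in L^1\cap L^2$. The last two equations in \eqref{profile} give $v=\Pi(cn)$ and
\[
\big(|\xi|^2-(c\cdot\xi)^2\big)\hat n=-|\xi|^2\hat\rho.
\]
If $u\ne0$, then $\hat\rho$ is continuous and $\hat\rho(0)>0$. Hence there is $\kappa>0$ such that, almost everywhere near the origin,
\[
|\hat n(\xi)|\ge\frac\kappa{\big|1-|c|^2\cos^2\vartheta\big|},
\]
where $\vartheta$ is the angle between $\xi$ and $c$. For $|c|\ge1$ the right side is not square integrable in $\vartheta$. This contradicts $n\in L^2$. Therefore $u=0$. Since $|\xi|^2-(c\cdot\xi)^2\ne0$ almost everywhere, we get $n=0$ and $v=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA84} H. Added and S. Added, \emph{Existence globale de solutions fortes pour les \'equations de la turbulence de Langmuir en dimension 2}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{299} (1984), 551--554.

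\bibitem{AB10} J. Angulo and C. Banquet, \emph{Nonlinear stability for the periodic and non-periodic Zakharov system}, arXiv:1011.3453.

\bibitem{BC96} J. Bourgain and J. Colliander, \emph{On wellposedness of the Zakharov system}, Internat. Math. Res. Notices (1996), 515--546.

\bibitem{BL83} H. Brezis and E. H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CL82} T. Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. \textbf{85} (1982), 549--561.

\bibitem{C92} R. Cipolatti, \emph{On the existence of standing waves for a Davey--Stewartson system}, Comm. Partial Differential Equations \textbf{17} (1992), 967--988.

\bibitem{CO06} M. Colin and M. Ohta, \emph{Stability of solitary waves for derivative nonlinear Schr\"odinger equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 753--764.

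\bibitem{D15} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. \textbf{285} (2015), 1589--1618.

\bibitem{FJL07} J. Fr\"ohlich, B. L. G. Jonsson, and E. Lenzmann, \emph{Boson stars as solitary waves}, Comm. Math. Phys. \textbf{274} (2007), 1--30.

\bibitem{FHI17} N. Fukaya, M. Hayashi, and T. Inui, \emph{A sufficient condition for global existence of solutions to a generalized derivative nonlinear Schr\"odinger equation}, Anal. PDE \textbf{10} (2017), 1149--1167.

\bibitem{GTV97} J. Ginibre, Y. Tsutsumi, and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

\bibitem{GM94a} L. Glangetas and F. Merle, \emph{Existence of self-similar blow-up solutions for Zakharov equation in dimension two. Part I}, Comm. Math. Phys. \textbf{160} (1994), 173--215.

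\bibitem{GM94b} L. Glangetas and F. Merle, \emph{Concentration properties of blow-up solutions and instability results for Zakharov equation in dimension two. Part II}, Comm. Math. Phys. \textbf{160} (1994), 349--389.

\bibitem{GSS90} M. Grillakis, J. Shatah, and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, II}, J. Funct. Anal. \textbf{94} (1990), 308--348.

\bibitem{GN14} Z. Guo and K. Nakanishi, \emph{Small energy scattering for the Zakharov system with radial symmetry}, Int. Math. Res. Not. (2014), 2327--2342.

\bibitem{KLR13} J. Krieger, E. Lenzmann, and P. Rapha\"el, \emph{Nondispersive solutions to the $L^2$-critical half-wave equation}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 61--129.

\bibitem{K89} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

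\bibitem{L83} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. \textbf{74} (1983), 441--448.

\bibitem{O95} M. Ohta, \emph{Stability of solitary waves for the Zakharov equations in one space dimension}, RIMS K\^oky\^uroku \textbf{908} (1995), 148--158.

\bibitem{PSSW94} G. C. Papanicolaou, C. Sulem, P.-L. Sulem, and X. P. Wang, \emph{The focusing singularity of the Davey--Stewartson equations for gravity-capillary surface waves}, Phys. D \textbf{72} (1994), 61--86.

\bibitem{R24} G. Rialland, \emph{Multi-solitary waves for the one-dimensional Zakharov system}, arXiv:2412.14772.

\bibitem{R26} G. Rialland, \emph{Existence of traveling waves for the two-dimensional Zakharov system}, arXiv:2603.12874.

\bibitem{W83} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

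\bibitem{W85} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\bibitem{Wu94} Yaping Wu, \emph{Orbital stability of solitary waves of Zakharov system}, J. Math. Phys. \textbf{35} (1994), 2413--2422.

\bibitem{Wu15} Yifei Wu, \emph{Global well-posedness on the derivative nonlinear Schr\"odinger equation}, Anal. PDE \textbf{8} (2015), 1101--1112.

\bibitem{Z72} V. E. Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP \textbf{35} (1972), 908--914.

\end{thebibliography}

\end{document}
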